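\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1:}}
\DeclareMathOperator{\eqp}{EQP}

\title{Motzkin's Problem for Three Differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a finite set $M$ of positive integers, Motzkin's problem asks for the largest density $\mu(M)$ of a set of integers in which no two elements differ by an element of $M$. This density is at least $\kappa(M)$, the quantity in the lonely runner conjecture. In 1977 Haralambis conjectured that the two are equal when $M$ has three elements. We prove this conjecture, and we express $\mu(a,b,c)$ through a shortest vector problem in the plane. The same proof gives the independence number of every circulant graph with two generators. We also show that, if the three differences are polynomials in $t$, then $\mu$ is a ratio of quasi-polynomials for all large $t$.
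\end{abstract}

\section{Introduction}

Given a finite set $M$ of positive integers, call $I\subseteq\Z$ \emph{$M$-free} if no difference of two elements of $I$ lies in $M$, and let
\[\mu(M)=\sup_{I\text{ is $M$-free}}\ \limsup_{n\to\infty}\frac{|I\cap[0,n)|}{n}.\]
\emph{Motzkin's problem} is to determine $\mu(M)$. In 1973 Cantor and Gordon \cite{CG73} proved that
\[\mu(a,b)=\frac{\floor{(a+b)/2}}{a+b}\]
for relatively prime $a$ and $b$; see Liu's survey \cite{Liu08} for much of the later history.

Write $\norm{x}$ for the distance from $x$ to the nearest integer, and let
\[\kappa(M)=\max_{\theta\in\R}\ \min_{m\in M}\norm{\theta m}.\]
Cantor and Gordon showed that $\mu(M)\ge\kappa(M)$, with equality for two differences. Haralambis \cite{H77} showed that equality can fail for four. For instance, $\{0,4,10,11\}+17\Z$ is free of the differences $2,3,5,8$, whereas $\kappa(2,3,5,8)=3/13<4/17$. He conjectured the answer in the remaining case.

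\begin{conj}[Haralambis]\label{conj}
If $|M|=3$, then $\mu(M)=\kappa(M)$.
\end{conj}

We prove this conjecture. Multiplying $M$ by an integer $d$ changes neither side, since the residue classes modulo $d$ then do not interact. So we may take the three differences $a,b,c$ to be relatively prime. Call $(x,y,z)\in\Z^3$ \emph{admissible} if
\[ax+by+cz=0\quad\text{and}\quad(x,y,z)\equiv(b+c,\,c+a,\,a+b)\pmod 2.\]
One admissible triple is $(c-b,a-c,b-a)$. Define the \emph{size} of a triple to be
\[\max\left\{\frac{|x|}{b+c},\frac{|y|}{c+a},\frac{|z|}{a+b}\right\}.\]

\begin{theorem}\label{thm:main}
Let $a,b,c$ be relatively prime positive integers, not necessarily distinct, and let $\rho$ be the least size of an admissible triple. Then
\[\mu(a,b,c)=\kappa(a,b,c)=\frac{1-\rho}{2}.\]
\end{theorem}

The proof allows torsion. Let $G=\Z\times K$, where $K$ is a finite abelian group. Let $\pi:G\to\Z$ be the projection, and let
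\[W(n)=\{g\in G\mid 0\le\pi(g)<n\}.\]
For a finite set $M\subseteq G\setminus\{0\}$, define $\mu(M)$ as before, using the upper density $\limsup|I\cap W(n)|/|W(n)|$. Define $\kappa(M)$ to be the maximum of $\min_{m\in M}\norm{\chi(m)}$ over all homomorphisms $\chi:G\to\R/\Z$.

\begin{theorem}\label{thm:group}
If $M\subseteq G\setminus\{0\}$ generates $G=\Z\times K$ and $|M|\le3$, then $\mu(M)=\kappa(M)$.
\end{theorem}

We can also let the differences vary. A \emph{quasi-polynomial} is an integer-valued function of $t\in\Z_+$ that is a polynomial on each residue class to some modulus. As in \cite{RW15}, $\eqp$ denotes the set of functions that agree with a quasi-polynomial for all large $t$.

\begin{theorem}\label{thm:param}
Suppose that $a,b,c\in\eqp$ are positive for large $t$. Then
\[(a+b)(b+c)(c+a)\,\mu(a,b,c)\in\eqp.\]
\end{theorem}

To our knowledge, Conjecture \ref{conj} had been proved only for particular families. Haralambis \cite{H77} treated many sets $\{1,j,k\}$, Gupta \cite{Gupta00} added further families, and Liu and Zhu \cite{LZ04} settled $\{a,b,a+b\}$. Carraher, Galvin, Hartke, Radcliffe, and Stolee \cite{CGHRS16} computed $\mu$ along several linear families, such as $\{1,t,t+3\}$, and found formulas that depend on a residue class of $t$. Liu and Robinson \cite{LR20} obtained more exact values for $\{1,j,k\}$. Theorem \ref{thm:param} shows that formulas of this shape exist for every polynomial family of triples. The corresponding statement for $\kappa$ can be deduced from the work of Bogart, Goodrick, and Woods \cite{BGW17} on parametric Presburger arithmetic. That work does not apply directly to $\mu$, whose definition ranges over sets of integers.

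There are two consequences for graphs. The \emph{distance graph} of $M$ has vertex set $\Z$, with an edge between integers that differ by an element of $M$. For $|M|=3$, Zhu \cite{Zhu02} determined its chromatic number and bounded its fractional and circular chromatic numbers. We get the exact values.

\begin{cor}\label{cor:chromatic}
If $|M|=3$, then the fractional and circular chromatic numbers of the distance graph of $M$ both equal $1/\kappa(M)$.
\end{cor}

Candela, Catal\'a, Ru\'e, and Serra \cite{CCRS21} studied Motzkin's problem in the circle group. For two rational differences it asks for the independence ratio of a circulant graph with two generators, which they estimated in terms of the odd girth. Here too we get the exact value.

\begin{cor}\label{cor:circulant}
Let $K$ be a finite abelian group generated by nonzero elements $g_1,g_2$. The largest $\{g_1,g_2\}$-free subset of $K$ has
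\[|K|\cdot\max_{\chi:K\to\R/\Z}\ \min\big\{\norm{\chi(g_1)},\norm{\chi(g_2)}\big\}\]
elements, where $\chi$ ranges over homomorphisms.
\end{cor}

This fails for three generators. In $\Z/13\Z$ the set $\{0,2,7\}$ is $\{1,3,4\}$-free, but the analogous maximum is $2/13$. So the group in Theorem \ref{thm:group} must be infinite, just as the bound $|M|\le3$ is needed.

Our plan resembles the treatment of the parametric Frobenius problem by Roune and Woods \cite{RW15}. They break a problem with several generators into pieces with two generators, each described by a staircase, and they run the Euclidean algorithm on polynomial inputs, a tool we borrow for Theorem \ref{thm:param}. We use one staircase for each pair of differences. The main new step is to place the three staircases on a single torus, where an $M$-free set produces an admissible triple.

Several other ingredients are borrowed. Lemma \ref{lemma:window} is essentially Haralambis's. The torus is a quotient of a stepped surface, as in Thurston's account of lozenge tilings \cite{Thurston90}. Flows in the dual of an embedded graph were used for circular colorings by DeVos, Goddyn, Mohar, Vertigan, and Zhu \cite{DGMVZ05}. Conforti, Fiorini, Huynh, Joret, and Weltge \cite{CFHJW20} used such flows to study the edges missed by an independent set.

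Section 2 treats two examples. Section 3 proves Theorems \ref{thm:main} and \ref{thm:group} from a series of lemmas, whose proofs are in Section 4. Section 5 proves the corollaries, and Section 6 proves Theorem \ref{thm:param}.

Everything we need about two differences is in the following definition and lemma.

\begin{definition}\label{def:stair}
Let $m,m'\in G$, with $a=\pi(m)\ge0$ and $a'=\pi(m')\ge0$. The \emph{staircase} of $(m,m')$ is the map on $W(a+a')$ given by
\[\tau(g)=\begin{cases}g+m&\text{if }\pi(g)<a',\\ g-m'&\text{if }\pi(g)\ge a'.\end{cases}\]
Given $I\subseteq G$, a step $g\to\tau(g)$ is \emph{slack} if neither end lies in $I$.
\end{definition}

\begin{lemma}\label{lemma:stair}
Let $m,m'$ be as in Definition \ref{def:stair}.
\begin{enumerate}
\item The staircase is a permutation of $W(a+a')$. It has $a'|K|$ steps $+m$ and $a|K|$ steps $-m'$.
\item If $I$ is $\{m,m'\}$-free, then exactly $|W(a+a')|-2|I\cap W(a+a')|$ steps are slack.
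\end{enumerate}
\end{lemma}

\section{Two Examples}

We first compute $\mu(1,4,7)$. The three pairs of differences give the upper bounds $2/5$, $1/2$, and $5/11$. The set $I=\{0,3,6\}+8\Z$ gives the lower bound $3/8$.

Consider the graph on $\{0,\ldots,11\}$ whose edges are the pairs differing by $1$, $4$, or $7$. It contains twelve quadrilaterals $g,\,g+m,\,g+m+m',\,g+m'$, and they fit together to form a torus (cf.\ Lemma \ref{lemma:tiling}). Six edges have neither end in $I$. Direct them as follows:
\[1\to2,\quad4\to5,\quad9\to10,\quad1\to5,\quad9\to5,\quad9\to2.\]
For a closed walk, count these edges with sign $+1$ when traversed forward and $-1$ when traversed backward. Every quadrilateral has count zero. The staircases of $(4,7)$, $(7,1)$, and $(1,4)$ are the cycles
\[(0,4,8,1,5,9,2,6,10,3,7),\quad(0,7,6,5,4,3,2,1),\quad(0,1,2,3,4).\]
Their counts are $x=1$, $y=-2$, and $z=1$. Notice that $x+4y+7z=0$, and that this triple is admissible.

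The same construction works for any $\{1,4,7\}$-free set (cf.\ Lemma \ref{lemma:torus}). Suppose such a set has upper density greater than $3/8$. After a translation, it contains more than $3/8$ of each of the intervals $[0,11)$, $[0,8)$, and $[0,5)$ (cf.\ Lemma \ref{lemma:window}). It thus has at least $5$, $4$, and $2$ elements in them, and the three staircases have at most $1$, $0$, and $1$ slack steps. We get an admissible triple with $|x|\le1$, $y=0$, and $|z|\le1$. But $x$ and $z$ are odd, so $x+7z\ne0$, a contradiction. Hence $\mu(1,4,7)=3/8$.

\bigskip

Next we apply Theorem \ref{thm:main} to $a=(t-1)^2$, $b=t^2$, $c=(t+1)^2$, with $t$ large. The denominators in the size are $2t^2+2t+1$, $2t^2+2$, and $2t^2-2t+1$. An admissible triple has $x,z$ odd, $y$ even, and
\[(x+y+z)t^2+2(z-x)t+(x+z)=0.\]
Writing $x+y+z=2l$, we find that the admissible triples are
\[x=kt+\frac{lt+k}{2},\qquad y=2l-2kt,\qquad z=kt-\frac{lt+k}{2},\]
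for integers $k,l$ with $(2k+l)t+k\equiv2\pmod4$. By symmetry, assume $k\ge0$. If $|l|\le10k$, then $|y|\ge2k(t-10)$; otherwise $\max\{|x|,|z|\}\ge4kt$. So the size is at least $(1-o(1))k/t$, uniformly in $k$ and $l$.

\step{The case $4\nmid t$} We may take $k=0$, which gives the triples $l\cdot(t/2,2,-t/2)$. The smallest allowed $|l|$ is $2$ if $t$ is odd and $1$ if $t$ is even. The resulting size is at most about $1/(2t)$, so no triple with $k\ge1$ competes.

\step{The case $4\mid t$} Now $k\equiv2\pmod4$. The choice $(k,l)=(2,3)$ gives the triple $(7t/2+1,\,6-4t,\,t/2-1)$, of size $(2t-3)/(t^2+1)$. This rules out $k\ge6$. With $k=2$, a smaller $l$ increases $|y|$, and a larger $l$ gives $x\ge4t+1$. Both increase the size.

\medskip

Therefore, for large $t$,
\[\mu\big((t-1)^2,t^2,(t+1)^2\big)=\frac12-\begin{cases}\dfrac{t}{2(2t^2-2t+1)}&\text{if $t$ is odd,}\\[3mm]\dfrac{t}{4(2t^2-2t+1)}&\text{if }t\equiv2\bmod4,\\[3mm]\dfrac{2t-3}{2(t^2+1)}&\text{if }t\equiv0\bmod4.\end{cases}\]

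\section{Proof of Theorems \ref{thm:main} and \ref{thm:group}}

One inequality is the argument of Cantor and Gordon.

\begin{lemma}\label{lemma:lower}
We have $\mu(M)\ge\kappa(M)$.
\end{lemma}

For the other, list the elements of $M$ as $m_1,m_2,m_3$, repeating elements if necessary. Replacing $m_i$ by $-m_i$ changes neither $\mu$ nor $\kappa$, so we may assume that $a_i=\pi(m_i)\ge0$. Let
\[\ba=(a_1,a_2,a_3),\qquad\one=(1,1,1),\qquad N=a_1+a_2+a_3.\]
Since $M$ generates $G$, we have $N>0$, and the map
\[\Z^3\to G,\qquad u\mapsto\bar u=u_1m_1+u_2m_2+u_3m_3,\]
is onto. Note that $\pi(\bar u)=\ba\cdot u$. The kernel $\Lambda$ of this map has index $|K|$ in $\{u\in\Z^3\mid\ba\cdot u=0\}$, so it has rank 2. With $e_1,e_2,e_3$ the standard basis, $\Lambda$ contains the vectors
\[\gamma_{ij}=|K|\,(a_je_i-a_ie_j),\qquad i\ne j.\]
By Lemma \ref{lemma:stair}(1), $\gamma_{ij}$ records the steps of the staircase of $(m_i,m_j)$.

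The next lemma lets us make a dense set dense on all three staircases at once.

\begin{lemma}\label{lemma:window}
Let $\delta\ge0$. If $I\subseteq G$ has upper density greater than $\delta$, then some translate $I'$ of $I$ satisfies $|I'\cap W(n)|>\delta|W(n)|$ for all $1\le n\le N$.
\end{lemma}

All three staircases lie in $W(N)$. The preimage of $W(N)$ in $\Z^3$ is
\[\Sigma=\{u\in\Z^3\mid0\le\ba\cdot u<N\}.\]
We make $\Sigma$ a graph by joining $u$ and $u+e_i$ whenever both lie in $\Sigma$. Let $P$ be the orthogonal projection of $\R^3$ onto the plane perpendicular to $\one$.

\begin{lemma}\label{lemma:tiling}
The map $P$ carries the graph $\Sigma$ isomorphically onto the graph of vertices and edges of a tiling of the plane by rhombi. The lattice $\Lambda$ acts on this tiling by translations, freely and with finitely many orbits of rhombi.
\end{lemma}

The quotient of the tiling by $\Lambda$ is thus a torus. Its orientability gives the following lemma, which is the heart of the proof.

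\begin{lemma}\label{lemma:torus}
Let $I\subseteq G$ be $M$-free. There is a homomorphism $\ell:\Lambda\to\Z$ such that
\begin{enumerate}
\item $\ell(\lambda)\equiv\one\cdot\lambda\pmod2$ for all $\lambda\in\Lambda$, and
\item $|\ell(\gamma_{ij})|\le|W(a_i+a_j)|-2|I\cap W(a_i+a_j)|$ for all $i\ne j$.
\end{enumerate}
\end{lemma}

Finally, such a homomorphism yields a lower bound for $\kappa$.

\begin{lemma}\label{lemma:char}
Let $0\le r\le1$. Suppose that a homomorphism $\ell:\Lambda\to\Z$ satisfies $\ell(\lambda)\equiv\one\cdot\lambda\pmod2$ for all $\lambda\in\Lambda$, and that
\[|\ell(\gamma_{ij})|\le r|K|(a_i+a_j)\quad\text{for all }i\ne j.\]
Then $\kappa(M)\ge(1-r)/2$.
\end{lemma}

We can now prove Theorem \ref{thm:group}. By Lemma \ref{lemma:lower}, we may assume that $\mu(M)>0$. Let $0\le\delta<\mu(M)$, and choose an $M$-free set $I$ of upper density greater than $\delta$. Translate it as in Lemma \ref{lemma:window}. Lemma \ref{lemma:torus} then gives an $\ell$ with
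\begin{equation}\label{eqn:bound}
|\ell(\gamma_{ij})|\le(1-2\delta)\,|K|\,(a_i+a_j)\quad\text{for all }i\ne j.
\end{equation}
Some $a_i+a_j$ is positive, so $1-2\delta\ge0$. Lemma \ref{lemma:char} gives $\kappa(M)\ge\delta$. Hence $\kappa(M)\ge\mu(M)$, and Lemma \ref{lemma:lower} completes the proof.

For Theorem \ref{thm:main}, take $K=0$ and $\ba=(a,b,c)$. It remains to identify the common value of $\mu$ and $\kappa$. With $\ell$ as in (\ref{eqn:bound}), let
\begin{equation}\label{eqn:triple}
(x,y,z)=\big(\ell(\gamma_{23}),\ell(\gamma_{31}),\ell(\gamma_{12})\big).
\end{equation}
This triple is admissible, by the identity $a\gamma_{23}+b\gamma_{31}+c\gamma_{12}=0$ and Lemma \ref{lemma:torus}(1). Its size is at most $1-2\delta$. Letting $\delta$ tend to $\mu$ gives $\mu\le(1-\rho)/2$.

Conversely, let $(x,y,z)$ be admissible of size $\rho$. The admissible triple $\one\times\ba=(c-b,a-c,b-a)$ has size at most 1, so $\rho\le1$. Write $(x,y,z)=\one\times\ba+2\nu$, where $\nu\in\Z^3$ and $\ba\cdot\nu=0$. Choose $p\in\Z^3$ with $p\cdot\ba=1$. Then $(p\times\nu)\times\ba=\nu$, so
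\[(x,y,z)=\omega\times\ba,\qquad\text{where }\omega=\one+2(p\times\nu).\]
The homomorphism $\ell(\lambda)=\omega\cdot\lambda$ satisfies (\ref{eqn:triple}). Since $\omega$ has odd entries, $\ell$ also satisfies the parity condition of Lemma \ref{lemma:char}. That lemma gives $\kappa\ge(1-\rho)/2$, which proves Theorem \ref{thm:main}.

\section{Proofs of Lemmas}

\begin{proof}[Proof of Lemma \ref{lemma:stair}]
Adding $m$ maps the $a'|K|$ elements with $0\le\pi(g)<a'$ bijectively onto those with $a\le\pi(g)<a+a'$. Subtracting $m'$ maps the $a|K|$ elements with $a'\le\pi(g)<a+a'$ bijectively onto those with $0\le\pi(g)<a$. This proves part 1.

For part 2, each element of $I\cap W(a+a')$ begins one step and ends one step, and no step has both ends in $I$. So exactly $2|I\cap W(a+a')|$ steps are not slack.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:lower}]
Choose $\chi$ attaining $\kappa=\kappa(M)$. For $\theta\in\R/\Z$, let $I_\theta$ be the set of $g$ for which $\chi(g)$ lies in the arc $[\theta,\theta+\kappa)$. Any $g,g'\in I_\theta$ have $\norm{\chi(g-g')}<\kappa$, so $I_\theta$ is $M$-free. For each $n$, the average of $|I_\theta\cap W(n)|/|W(n)|$ over $\theta$ is $\kappa$. By Fatou's lemma, the average upper density of $I_\theta$ is at least $\kappa$.
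\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:window}]
Suppose not. Then every integer $h$ begins an interval $[h,h+n)$, with $1\le n\le N$, over which $I$ has at most $\delta n|K|$ elements. Starting from $0$, we can partition $[0,\infty)$ into such intervals. Their lengths are bounded, so $I$ has upper density at most $\delta$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:tiling}]
Adding $\one$ to $u$ increases $\ba\cdot u$ by $N$. So each coset of $\Z\one$ in $\Z^3$ meets $\Sigma$ exactly once, and $P$ is a bijection from $\Sigma$ to the triangular lattice $P(\Z^3)$. The edges of the usual triangulation of this lattice can be directed as $Pu\to Pu+Pe_i$, with $u\in\Sigma$ and $1\le i\le3$. Each triangle is then a directed cycle using each of $Pe_1,Pe_2,Pe_3$ once.

Since $0\le a_i\le N$, the point of $\Sigma$ above $Pu+Pe_i$ is either $u+e_i$ or $u+e_i-\one$. Call the edge \emph{kept} in the first case and \emph{dropped} in the second. The kept edges are exactly the images of the edges of $\Sigma$. Going around a triangle returns us to the same point of $\Sigma$, and $e_1+e_2+e_3=\one$. So each triangle has exactly one dropped edge. Erasing the dropped edges therefore merges the triangles in pairs, forming rhombi whose sides are the kept edges.

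Translation by an element of $\Lambda$ preserves the graph $\Sigma$. The plane $\ba\cdot u=0$ does not contain $\one$, so $P$ maps $\Lambda$ injectively onto a lattice of rank 2. This proves the last statement.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:torus}]
Identify $\Sigma$ with the graph of the tiling, and fix an orientation of the plane. For $u\in\Sigma$, let $\iota(u)=1$ if $\bar u\in I$, and let $\iota(u)=0$ otherwise. This function is invariant under $\Lambda$. Since $I$ is $M$-free, each edge $uv$ has
\[1-\iota(u)-\iota(v)\in\{0,1\}.\]
Call the edge \emph{slack} if this number is 1. Summing over the four sides of a rhombus shows that every rhombus has an even number of slack sides.

Form a finite multigraph with one vertex for each $\Lambda$-orbit of rhombi and one edge for each $\Lambda$-orbit of slack edges. That edge joins the orbits of the two rhombi on either side of the slack edge; loops are allowed. Every degree is even, so the multigraph decomposes into closed trails, and we orient each trail. Since $\Lambda$ acts freely, this lifts to a $\Lambda$-invariant choice of a direction in which to cross each slack edge. Every rhombus is entered through as many sides as it is left.

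For adjacent $u,v\in\Sigma$, define $\phi(u,v)=0$ if $uv$ is not slack. Otherwise, define $\phi(u,v)=1$ if $uv$ is crossed from left to right as seen when walking from $u$ to $v$, and $\phi(u,v)=-1$ if it is crossed from right to left. Then $\phi(v,u)=-\phi(u,v)$. Translations preserve left and right, so $\phi$ is invariant under $\Lambda$.

The sum of $\phi$ counterclockwise around a rhombus is its number of exits minus its number of entrances, which is zero. The plane is simply connected, so $\phi$ sums to zero along every closed walk. Hence there is a function $\psi:\Sigma\to\Z$ with
\[\psi(v)-\psi(u)=\phi(u,v)\quad\text{for all adjacent }u,v.\]
Let $\lambda\in\Lambda$. Since $\phi$ is invariant and $\Sigma$ is connected, the number
\[\ell(\lambda)=\psi(u+\lambda)-\psi(u)\]
does not depend on $u\in\Sigma$. It follows that $\ell$ is a homomorphism.

For part 1, note that along any edge $uv$ we have
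\[\psi(v)-\psi(u)\equiv1+\iota(u)+\iota(v)\quad\text{and}\quad\one\cdot v-\one\cdot u\equiv1\pmod2.\]
So $\psi(u)+\iota(u)+\one\cdot u$ is constant modulo 2. Comparing its values at $u$ and $u+\lambda$ gives $\ell(\lambda)\equiv\one\cdot\lambda\pmod2$.

For part 2, split the staircase of $(m_i,m_j)$ into cycles, using Lemma \ref{lemma:stair}(1). Lift each cycle to a walk in $\Z^3$, replacing steps $+m_i$ by $+e_i$ and steps $-m_j$ by $-e_j$. Since $W(a_i+a_j)\subseteq W(N)$, this walk lies in $\Sigma$. It runs from some $u$ to $u+\lambda$, with $\lambda\in\Lambda$. Now $\ell(\lambda)$ is the sum of $\phi$ along the walk, so $|\ell(\lambda)|$ is at most the number of slack steps in the cycle. The vectors $\lambda$ for the various cycles add up to $\gamma_{ij}$. So $|\ell(\gamma_{ij})|$ is at most the total number of slack steps, which is given by Lemma \ref{lemma:stair}(2).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:char}]
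Extend $\ell$ to a linear function on $\R^3$, say $\ell(\lambda)=\eta\cdot\lambda$. The hypothesis becomes
\begin{equation}\label{eqn:helly}
|a_j\eta_i-a_i\eta_j|\le r(a_i+a_j)\quad\text{for all }i\ne j.
\end{equation}
We claim that some $\theta\in\R$ has $|\eta_i-\theta a_i|\le r$ for all $i$. If $a_i=0$, this condition holds for every $\theta$, as we see by applying (\ref{eqn:helly}) with some $a_j>0$. If $a_i>0$, it says that $\theta$ lies in the closed interval with center $\eta_i/a_i$ and radius $r/a_i$. By (\ref{eqn:helly}), these intervals meet pairwise, so they have a common point.

Let $\xi=\eta-\theta\ba$. For $\lambda\in\Lambda$ we have $\xi\cdot\lambda=\ell(\lambda)$, so $\frac12(\one-\xi)\cdot\lambda$ is an integer. Therefore
\[\chi(\bar u)=\tfrac12(\one-\xi)\cdot u\bmod1\]
is a well-defined homomorphism $G\to\R/\Z$. It sends $m_i$ to $(1-\xi_i)/2$, which lies between $(1-r)/2$ and $(1+r)/2$. Hence $\norm{\chi(m_i)}\ge(1-r)/2$ for all $i$.
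\end{proof}

\section{Proof of Corollaries \ref{cor:chromatic} and \ref{cor:circulant}}

For every finite $M$, the fractional and circular chromatic numbers of the distance graph satisfy
\[\frac1{\mu(M)}=\chi_f\le\chi_c\le\frac1{\kappa(M)};\]
see Chang, Liu, and Zhu \cite{CLZ99} and the survey \cite{Liu08}. Corollary \ref{cor:chromatic} is therefore immediate from Theorem \ref{thm:main}.

For Corollary \ref{cor:circulant}, let $\kappa_0$ be the maximum over $\chi$ in the statement. Averaging over arcs, as in the proof of Lemma \ref{lemma:lower}, gives a $\{g_1,g_2\}$-free subset of $K$ with at least $\kappa_0|K|$ elements.

Conversely, let $J\subseteq K$ be $\{g_1,g_2\}$-free. In $G=\Z\times K$, let
\[M=\{(0,g_1),(0,g_2),(1,0)\}\quad\text{and}\quad I=\{(n,g+ng_1)\mid n\in\Z,\ g\in J\}.\]
Then $M$ generates $G$, and $I$ has density $|J|/|K|$. If two elements of $I$ differed by an element of $M$, then two elements of $J$ would differ by $g_1$ or $g_2$. So $I$ is $M$-free, and Theorem \ref{thm:group} gives $|J|/|K|\le\kappa(M)$. Restricting homomorphisms from $G$ to $K$ shows that $\kappa(M)\le\kappa_0$.

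\section{Proof of Theorem \ref{thm:param}}

We use the following facts, proved in \cite[Section 4]{CLS12} and \cite{CW11} and collected in \cite[Lemma 3.1]{RW15}.

\begin{lemma}\label{lemma:tools}
Let $f,g\in\eqp$.
\begin{enumerate}
\item For some $n\ge1$, each of the functions $s\mapsto f(ns+j)$, $0\le j<n$, agrees for large $s$ with a polynomial in $\Z[s]$.
\item If $g$ is positive for large $t$, then $\floor{f/g}\in\eqp$.
\item We have $\gcd(f,g)=pf+qg$ for some $p,q\in\eqp$.
\item Both $\max\{f,g\}$ and $\min\{f,g\}$ are in $\eqp$.
\end{enumerate}
\end{lemma}

It suffices to prove the theorem on each residue class to some modulus. So we may substitute $t=ns+j$ finitely many times, each time renaming $s$ as $t$. All statements below are for large $t$. We solve the minimization problem of Theorem \ref{thm:main} in four steps. The second is a two-dimensional form of the parametric basis reduction in \cite{BGW20}.

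\step{(1) Find a basis}
By Lemma \ref{lemma:tools}, we may divide by $\gcd(a,b,c)$ and assume that $a,b,c$ are relatively prime. Write $d=\gcd(a,b)=pa+qb$, with $p,q\in\eqp$. Then
\[v=(b/d,\,-a/d,\,0)\quad\text{and}\quad w=(cp,\,cq,\,-d)\]
form a basis of $\Lambda=\{(x,y,z)\in\Z^3\mid ax+by+cz=0\}$. Indeed, every such triple has $d\mid z$, and those with $z=0$ are the multiples of $v$. By Lemma \ref{lemma:tools}(1), we may assume that $a,b,c$ and the entries of $v,w$ lie in $\Z[t]$.

Let $\Pi=(a+b)(b+c)(c+a)$, and let
\[T(x,y,z)=\left(\frac{\Pi x}{b+c},\frac{\Pi y}{c+a},\frac{\Pi z}{a+b}\right).\]
Then $\Pi\rho$ is the minimum of $|T\lambda|_\infty$ over admissible $\lambda$. The vectors $Tv$ and $Tw$ lie in $\Z[t]^3$.

\step{(2) Reduce the basis}
For a nonzero vector of polynomials, its \emph{degree} is the largest degree of an entry, and its \emph{leading vector} is the vector of coefficients in that degree. Let $Tv$ and $Tw$ have degrees $D$ and $E$, labeled so that $D\le E$. Suppose that their leading vectors are parallel, say $\alpha L$ and $\beta L$, with $L\in\Z^3$ primitive and $\alpha,\beta$ nonzero integers.

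If $D=E$, apply to $(v,w)$ a matrix in $GL_2(\Z)$ that sends $(\alpha,\beta)$ to $(\gcd(\alpha,\beta),0)$. If $D<E$, substitute $t=|\alpha|s+j$ for each $0\le j<|\alpha|$. The degrees do not change, and the ratio of the leading vectors becomes the integer $\beta'=\beta|\alpha|^{E-D}/\alpha$. Replace $w$ by $w-\beta's^{E-D}v$.

In both cases we still have a basis of $\Lambda$, and $D+E$ has decreased. So, after finitely many steps on finitely many residue classes, the leading vectors are linearly independent. Since $Tv/t^D$ and $Tw/t^E$ converge to these vectors, there is an $\epsilon>0$ such that
\begin{equation}\label{eqn:reduced}
|kTv+lTw|_\infty\ge\epsilon\,\big(|k|t^D+|l|t^E\big)\quad\text{for all }k,l\in\R.
\end{equation}

\step{(3) Bound one coordinate}
The admissible triples form a coset of $2\Lambda$ in $\Lambda$. So they are the vectors $kv+lw$ with $(k,l)\equiv(k_0,l_0)\pmod2$, for a unique $(k_0,l_0)\in\{0,1\}^2$. This pair is determined by the parities of $a,b,c$ and of the entries of $v,w$. After splitting according to the parity of $t$, it is constant. Since $|k_0Tv+l_0Tw|_\infty=O(t^E)$, inequality (\ref{eqn:reduced}) shows that a minimizing triple has $|l|\le C$, for a constant $C$ independent of $t$.

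\step{(4) Optimize the other coordinate}
Fix $l\equiv l_0\pmod2$ with $|l|\le C$. As a function of real $k$, the quantity $|kTv+lTw|_\infty$ is the maximum of six affine functions with coefficients in $\Z[t]$. It is convex, and it tends to infinity with $|k|$. So it attains its minimum at a point $k^*$ where two of the six functions, with different slopes, agree. These points form a finite list of rational functions of $t$. By convexity, the minimum over integers $k\equiv k_0\pmod2$ is attained at
\[k_0+2\floor{\frac{k^*-k_0}{2}}\quad\text{or}\quad k_0+2\floor{\frac{k^*-k_0}{2}}+2.\]
For each $k^*$ on the list, these two functions are in $\eqp$, by Lemma \ref{lemma:tools}(2).

\medskip

We have thus found finitely many admissible triples with entries in $\eqp$ such that, for each large $t$, one of them has the least size. By Lemma \ref{lemma:tools}(4), $\Pi\rho\in\eqp$. The parity conditions on admissible triples give $\Pi\rho\equiv\Pi\pmod2$. Theorem \ref{thm:main} now shows that $\Pi\mu=(\Pi-\Pi\rho)/2$ is in $\eqp$.

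\end{document}
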